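# The exact minimax risk of sparse estimation under correlated designs and heterogeneous dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimax squared-error risk of sparse linear regression, including its constant, for every design satisfying a sparse Riesz condition of order large compared with the sparsity. The constant was previously known only for designs that are orthogonal or asymptotically orthogonal on sparse vectors. Every design in our class has the same asymptotic minimax risk as a sequence model with independent heterogeneous noise, whose variances are determined by small clusters of columns. We also treat the sequence model with arbitrary variances and any well-conditioned correlation matrix, using a polynomial-time estimator that adapts to the sparsity. This removes the factor 2 lost by Cavalier and Reiß and covers the dependent noise they left open.

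## 1. The problem and previous results

Observe $y=X\theta+\xi$ with $X\in\mathbb R^{n\times p}$ and $\xi\sim N(0,I_n)$. Put $G=X^\top X$ and
$$\Theta_k=\{\theta:\|\theta\|_0\le k\},\qquad R(k)=\inf_{\hat\theta}\sup_{\theta\in\Theta_k}\mathbb E\|\hat\theta-\theta\|^2 .$$
The sequence model $Y\sim N(\theta,\Sigma)$ is the case $G=\Sigma^{-1}$. The best previous results known to us are the following.

* **Orthonormal design.** Here $R(k)\sim2k\log(p/k)$ as $k/p\to0$ [6]. This value can be attained without knowing $k$ [1, 15].
* **Isotropic Gaussian design.** Su and Candès [15] obtained the same constant in probability. Guo, Ghosh, Weng and Maleki [8] obtained it in expectation, and noted that the sharp constant for non-orthogonal fixed designs is open. The later refinements [7, 9] also concern isotropic or nearly orthogonal designs.
* **Correlated designs.** The risk is known up to constant factors depending on the sparse eigenvalues [3, 14, 16]. For Hamming loss and random signals, Jin, Zhang and Zhang [10] found the optimal rate when $G$ is sparse.
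* **Independent heterogeneous noise.** For known $k$, Cavalier and Reiß [5] gave upper and lower bounds and matched them at $2\|\Sigma\|k\log(p/k)$ for polynomial variance profiles. Their adaptive bound is twice this. They left open whether this loss is avoidable, and the extension to the dependent noise of wavelet–vaguelette decompositions.
* **Dependent noise.** The oracle bounds of Johnstone and Silverman [12] use marginal variances from above and conditional variances from below. Johnstone and Paul [11] obtained adaptive rates without sharp constants.

## 2. Results

Write $G_S$ for the principal submatrix on $S$. The *sparse Riesz condition* $\mathrm{SR}(\Lambda,m)$, where $m\le p$, says that $G_S$ has spectrum in $[1/\Lambda,\Lambda]$ whenever $|S|\le m$. The constant $\Lambda$ may be arbitrarily large, and $p\gg n$ is allowed. Define
$$\rho(S)=\frac1{|S|\,\lambda_{\min}(G_S)},\qquad s_j=\max_{S_1,\dots,S_j}\ \min_{i\le j}\rho(S_i),\qquad \beta(k)=\max_{k\le j\le p}s_j\log\frac jk. \tag{1}$$
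The maximum defining $s_j$ is over pairwise disjoint nonempty sets of size at most $m$. We call $s_1\ge\dots\ge s_p$ the *effective variances*.

**Theorem 1 (fixed designs).** For all $\Lambda\ge1$ and $\varepsilon>0$ there is a constant $A$ with the following property. If $X$ satisfies $\mathrm{SR}(\Lambda,m)$, there is an estimator $\hat\theta$, not depending on $k$, such that for all $A\le k\le m/A$,
$$(2-\varepsilon)k\beta(k)\le R(k)\le\sup_{\theta\in\Theta_k}\mathbb E\|\hat\theta-\theta\|^2\le(2+\varepsilon)k\beta(k).$$

No sparsity, decay or stationarity of $G$ is assumed.

**Theorem 2 (heterogeneous dependent noise).** Let $Y\sim N(\theta,\Sigma)$, where the correlation matrix of $\Sigma$ has spectrum in $[1/\Lambda,\Lambda]$. The variances $\sigma_1^2\ge\dots\ge\sigma_p^2>0$ are arbitrary. Put $V_k=\sum_{i\le k}\sigma_i^2$, and define $\beta$ with $G=\Sigma^{-1}$ and $m=p$.

For every $\varepsilon>0$ there are $A=A(\Lambda,\varepsilon)$ and a randomized polynomial-time estimator such that, simultaneously for all $1\le k\le p$,
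$$\sup_{\theta\in\Theta_k}\mathbb E\|\hat\theta-\theta\|^2\le(2+\varepsilon)k\beta(k)+AV_k .$$
Conversely, for $k\ge A$,
$$R(k)\ge\max\{(2-\varepsilon)k\beta(k)-AV_k,\ V_k/\Lambda\}.$$

Up to a factor $\Lambda$, $V_k$ is the worst-case risk when the support is known. Thus $R(k)\sim2k\beta(k)$ whenever $k\to\infty$ and finding the support is the dominant cost.

**Theorem 3 (Gaussian designs).** Let the rows of $X$ be independent $N(0,\Sigma)$, with the spectrum of $\Sigma$ in $[1/\Lambda,\Lambda]$. Let the noise be independent of $X$, with known variance $\sigma^2$. Define $\beta$ with $G=\Sigma$ and $m=p$. If $k\to\infty$, $k/p\to0$ and $k\log(p/k)/n\to0$, then the minimax risk, with the expectation also over $X$, is
$$R(k)=(2+o(1))\,\frac{\sigma^2k\beta(k)}n .$$
The upper bound does not require knowledge of $\Sigma$. If $\Sigma$ and $k$ are known, then for each $\varepsilon>0$ a polynomial-time estimator satisfies, for every fixed $t>0$,
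$$\limsup\ \sup_{\theta\in\Theta_k}\mathbb E\min\{t,\|\hat\theta-\theta\|^2/R(k)\}\le1+\varepsilon .$$

**Examples.** These are verified in Section 8.

(a) For independent noise, $s_j=\sigma_j^2$. So adaptation does not cost the factor 2 of [5]. Moreover, every design in Theorem 1 has the same asymptotic minimax risk as the model of [5] with variances $s_1,\dots,s_p$.

(b) If $G_{ii}=1$ and $\lambda_{\min}(G_S)\ge1/2$ for $|S|\le m$, then $\beta(k)=\log(p/k)$. Such correlation costs nothing.

(c) For the autoregressive design $\Sigma_{ij}=r^{|i-j|}$ in Theorem 3,
$$R(k)\sim\max\Big\{1,\frac1{2(1-|r|)}\Big\}\frac{2\sigma^2k\log(p/k)}n .$$
At $|r|=1/2$ the least favourable signals change from isolated spikes to adjacent pairs.

(d) For autoregressive noise $\Sigma_{ij}=r^{|i-j|}$ in Theorem 2, with $k\to\infty$ and $k/p\to0$, we have $R(k)\sim2\kappa(r)k\log(p/k)$, where
$$\kappa(r)=\max_{q\ge1}\frac{1-r^2}{q\,\big(1+r^2-2|r|\cos\frac{\pi}{q+1}\big)} .$$
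As $|r|\to1$, $\kappa(r)\to1/\pi$. The marginal variance is $1$ and the conditional variance tends to $0$, so neither gives the right constant.

These are first-order results for fixed $\Lambda$, and the constants $A$ are large. The estimator of Theorem 1 is not polynomial-time. We do not know whether it can be made so.

## 3. Preliminaries

We take $1/\varepsilon$ to be an integer at least 10. Constants $C$ depend only on $\Lambda$, and constants $A$ only on $(\Lambda,\varepsilon)$. Both may change between occurrences. It suffices to prove the theorems with $C\varepsilon$ in place of $\varepsilon$.

Write $L=\log(p/k)$. A restriction $v_S$ is identified with its extension by zero. We use
$$\mathbb P(\chi^2_d>t)\le2^{d/2}e^{-t/4},\qquad \mathbb P(|N(0,1)|>t)\le e^{-t^2/2}. \tag{2}$$

**Splitting the data.** Let $Y\sim N(\mu,\Sigma)$, and let $t_i>0$ sum to one. Draw independent $g_i\sim N(0,\Sigma/t_i)$. The vectors $Y+g_i-\sum_lt_lg_l$ are independent with laws $N(\mu,\Sigma/t_i)$. We call this standard device *splitting with weights* $(t_i)$.

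**Small sets suffice.** Under $\mathrm{SR}(\Lambda,m)$ we have $\rho(S)\le\Lambda/|S|$ and $\rho(\{i\})\ge1/\Lambda$. Hence
$$1/\Lambda\le s_j\le\Lambda,\qquad L/\Lambda\le\beta(k)\le\Lambda L. \tag{3}$$
In Theorem 2, likewise, $\rho(S)\le\Lambda\max_{i\in S}\sigma_i^2/|S|$ and $\rho(\{i\})\ge\sigma_i^2/\Lambda$. Also $G_S^{-1}\preceq\Sigma_S$, so $\rho(S)\le\max_{i\in S}\sigma_i^2$. Hence
$$\sigma_j^2/\Lambda\le s_j\le\sigma_j^2. \tag{4}$$
In both settings, a set with more than $\Lambda^2$ elements can be replaced by one of its singletons without decreasing $\rho$. So only sets of size at most $\Lambda^2$ matter in (1).

**Lemma 4 (false alarms).** Let $b\ge\beta(k)$. Consider pairwise disjoint sets $S$ of size at most $\min(M,m)$, and centred Gaussian vectors $\zeta_S$ with covariances $\preceq(1+4\varepsilon)^2G_S^{-1}$. The expected number of $S$ with $\|\zeta_S\|>(1+6\varepsilon)\sqrt{2b|S|}$ is at most $A'k$, where $A'$ depends only on $M$ and $\varepsilon$.

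*Proof.* By Chernoff's bound, the probability for $S$ is at most
$$\mathbb P\big(\chi_M^2>2(1+\varepsilon)^2b/\rho(S)\big)\le A'e^{-(1+\varepsilon)b/\rho(S)}.$$
For $j>k$, the $j$-th largest $\rho(S)$ is at most $s_j\le b/\log(j/k)$. So the expected number is at most $k+A'\sum_{j>k}(k/j)^{1+\varepsilon}$. ∎

## 4. Lower bounds in Theorems 1 and 2

Write $\beta=\beta(k)=s_jx$ with $x=\log(j/k)$. Take disjoint $S_1,\dots,S_j$ with $|S_i|\le\Lambda^2$ and $\rho(S_i)\ge s_j$. Let $v_i$ be a bottom eigenvector of $G_{S_i}$ with $\|v_i\|^2=2(1-\varepsilon)\beta|S_i|$. Then
$$\mu_i^2:=v_i^\top Gv_i\le2(1-\varepsilon)x. \tag{5}$$
Use the prior $\theta=\sum_i\omega_iv_i$, with independent Bernoulli variables $\omega_i$ of means
$$\alpha_i=\frac{(1-\varepsilon)k}{j|S_i|}\le e^{-x}.$$

When estimating $\theta_{S_i}$, reveal all $\omega_l$ with $l\ne i$. This can only decrease the Bayes risk. The data then reduce to $\omega_i\mu_i+Z$ with $Z\sim N(0,1)$. If $\omega_i=1$ and $x\ge1$, the posterior odds of $\omega_i=1$ are
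$$\frac{\alpha_i}{1-\alpha_i}e^{\mu_iZ+\mu_i^2/2}\le2e^{-\varepsilon x+\sqrt{2x}|Z|}.$$
This tends to zero in probability as $x\to\infty$, uniformly in $i$. So the Bayes risk is at least
$$(1-o(1))\sum_i\alpha_i\|v_i\|^2=(2-o(1))(1-\varepsilon)^2k\beta .$$

Let $N=\sum_i\omega_i|S_i|$. Then $\|\theta\|_0\le N$ and $\|\theta\|^2\le2\beta N$. Projecting an arbitrary estimator onto the ball of radius $\sqrt{2k\beta}$ shows that the Bayes risk is at most $R(k)+8\beta\,\mathbb E[N;N>k]$. Since $\mathbb EN=(1-\varepsilon)k$ and $\operatorname{Var}N\le\Lambda^2k$, we have $\mathbb E[N;N>k]=o(k)$. Therefore
$$R(k)\ge(2-5\varepsilon)k\beta\qquad\text{if }\min(k,x)\ge A.$$

In Theorem 1, (3) gives $x\ge L/\Lambda^2$, so this proves the lower bound. In Theorem 2, if $x<A$ then $k\beta\le AV_k$ by (4), and the first bound is trivial. Finally, restricting $\theta$ to $S=\{1,\dots,k\}$ gives $R(k)\ge\operatorname{tr}G_S^{-1}\ge V_k/\Lambda$. ∎

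## 5. Upper bound in Theorem 1

As in [10], we scan small connected sets in the graph of strong correlations. A worst-case signal can defeat such a scan: it may form large components, or many weak correlations may add up and cancel it.

The main step shows that the coordinates where this happens lie in one of few small sets. An exhaustive search over these sets then costs a negligible fraction of $kL$ in risk. The argument adapts the fingerprint idea of the container method [2] and Maurey's random sparsification [13].

### 5.1 A container lemma

Set $\gamma=\varepsilon^4$, $\delta=\gamma^4$ and $M=\gamma^{-2}$. We may assume $m\ge A$. The Riesz condition gives
$$\|(Gv)_J\|\le\Lambda\|v\|\qquad(\|v\|_0\le m,\ |J|\le m). \tag{6}$$
We use (6) to count large entries. The restriction $|J|\le m$ is harmless whenever the resulting count is below $m$.

Join $i\ne j$ if $|G_{ij}|>\delta$. By (6), this graph has degrees at most $\Lambda^2/\delta^2$. The *components* of a set are those of its induced subgraph. Let $G^\circ$ be $G$ with the diagonal and all edge entries set to zero. Then $\|G-G^\circ\|_{\rm op}\le A$.

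**Lemma 5.** There is $A_0=A_0(\Lambda,\varepsilon)$ such that, for each integer $1\le d\le m/A_0$, there is a family $\mathcal B_d$ of sets of size at most $Ad$ with
$$\log|\mathcal B_d|\le12\gamma d\log(p/d)+7d$$
and the following property. For every $u\in\Theta_d$ there is $B\in\mathcal B_d$ such that the components $S$ of $\operatorname{supp}u$ not contained in $B$ have $|S|\le M$ and satisfy
$$\sum_S\|(Gu)_S-G_Su_S\|^2\le4\gamma^2\|u\|^2 .$$

*Proof.* A *fingerprint* is a triple $(J,J',z)$ of two sets and a vector $z\in\mathbb Z^p$, with $|J|,|J'|,\|z\|_1\le4\gamma d$ and $\|z\|\le2\sqrt d$. Put
$$B_1=\Big\{j:\sum_{i\in J}(G^\circ_{ji})^2\ge\gamma^6/2\Big\},\qquad B_2=\{j:|(G^\circ z)_j|\ge\gamma^2/2\}.$$
Applying (6) to each $e_i$, $i\in J$, gives $|B_1|\le Ad$. Applying it to $z$, together with $\|G-G^\circ\|_{\rm op}\le A$, gives $|B_2|\le Ad$.

The *container* $B$ of the fingerprint consists of all vertices within distance $2M$ of $J\cup J'\cup B_1\cup B_2$. Thus $|B|\le Ad$. Let $\mathcal B_d$ be the family of all containers. For $0<t\le p$, at most $(3ep/t)^t$ integer vectors have $\ell_1$-norm at most $t$. Using this three times with $t=4\gamma d$ gives the bound on $|\mathcal B_d|$.

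Now scale $u\neq0$ so that $\|u\|^2=d$, and let $I=\operatorname{supp}u$. Call $j\in I$ *bad* if its component has more than $M$ vertices or if $|(G^\circ u)_j|>\gamma$.

Put each element of $I$ in $J$ independently with probability $\gamma$. Round each $\gamma u_i$ independently to a neighbouring integer $z_i$, with $\mathbb Ez_i=\gamma u_i$. Then
$$\mathbb E|J|\le\gamma d,\qquad \mathbb E\|z\|_1\le\gamma d,\qquad \|z\|\le2\sqrt d .$$
Call $j$ *covered* if it lies in $B_1\cup B_2$ or within distance $M$ of $J$. We claim that each bad $j$ is uncovered with probability at most $\gamma$. Put $q_j=\sum_{i\in I}(G^\circ_{ji})^2$. There are three cases.

1. The component of $j$ has more than $M$ vertices. At least $M$ of them are within distance $M$ of $j$, and $J$ misses these with probability at most $(1-\gamma)^M\le\gamma$.
2. We have $q_j>\gamma^5$. The sum defining $B_1$ has mean $\gamma q_j$ and variance at most $\delta^2\gamma q_j$. By Chebyshev's inequality, $\mathbb P(j\notin B_1)\le4\delta^2/\gamma^6\le\gamma$.
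3. Neither holds. Then $(G^\circ z)_j$ has mean exceeding $\gamma^2$ in absolute value, and variance at most $\gamma^5/4$. So $\mathbb P(j\notin B_2)\le\gamma$.

Let $J'$ be the set of uncovered bad vertices, so that $\mathbb E|J'|\le\gamma d$. By Markov's inequality, $(J,J',z)$ is a fingerprint with probability at least $1/4$. Fix such an outcome. Its container includes every component that has a bad vertex.

Any other component $S$ has $|S|\le M$ and
$$\|(Gu)_S-G_Su_S\|=\|(G^\circ u)_S-G^\circ_Su_S\|\le\gamma\sqrt{|S|}+M\delta\|u_S\|.$$
Square and sum, using $M\delta\le\gamma$. ∎

### 5.2 The estimator

Split $y$ into $y^1,y^2,y^3$ with weights $(\varepsilon,1-2\varepsilon,\varepsilon)$. Let $\theta\in\Theta_k$. Below, $o(\cdot)$ is uniform as $\min(k,m/k)\to\infty$, which implies $L\to\infty$.

**Step 1: a pilot estimator.** We use penalized least squares as in [4]. Let $\phi(d)=d\log(ep/d)$, with $\phi(0)=0$. This function is increasing and subadditive on $[0,p]$. Let $\tilde\theta$ minimize
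$$\varepsilon\|y^1-Xt\|^2+25\phi(\|t\|_0)\quad\text{over }\|t\|_0\le m/2,$$
and put $u=\theta-\tilde\theta$.

Let $P_S$ project onto the span of the columns in $S$, and set
$$W_1=\max_S\big(\varepsilon\|P_S(y^1-X\theta)\|^2-12\phi(|S|)\big).$$
By (2) and a union bound, $\mathbb P(W_1>t)\le e^{-t/4}$. Compare the criterion at $\tilde\theta$ and $\theta$, and use $2|\langle g,Xu\rangle|\le\frac12\|Xu\|^2+2\|P_{\operatorname{supp}u}g\|^2$. This gives, for any design,
$$\tfrac\varepsilon2\|Xu\|^2+\phi(\|\tilde\theta\|_0)\le49\phi(k)+2W_1. \tag{7}$$
So on the event $\mathcal G=\{W_1\le k/2\}$, for large $L$,
$$\|\tilde\theta\|_0\le60k,\qquad\|u\|^2\le CkL/\varepsilon. \tag{8}$$

**Step 2: the scan.** For each connected set $S$ with $|S|\le M$, compute
$$T_S=G_S^{-1}X_S^\top(y^2-X\tilde\theta)=G_S^{-1}(Gu)_S+\zeta_S,\qquad \zeta_S\sim N\Big(0,\frac{G_S^{-1}}{1-2\varepsilon}\Big).$$
For each $l$, let $F_l$ be the union of the sets $S$ with $\|T_S\|>(1+7\varepsilon)\sqrt{2\beta(l)|S|}$, together with all vertices within distance $M$ of $\operatorname{supp}\tilde\theta$. We claim that
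$$\mathbb E\big[|F_k|\,\big|\,y^1\big]\le Ak\quad\text{on }\mathcal G. \tag{9}$$

Indeed, if $S$ exceeds the threshold, then either $\|\zeta_S\|>(1+6\varepsilon)\sqrt{2\beta(k)|S|}$, or some $j\in S$ has $|(Gu)_j|>\varepsilon\sqrt{\beta(k)}/\Lambda$. Each scanned set meets at most $A$ others, so the scanned sets split into $A$ families of disjoint sets. Lemma 4 therefore handles the first case. By (3), (6) and (8), at most $Ak$ vertices $j$ occur in the second case. This proves (9).

**Step 3: estimating linear functionals.** Split any $v\in\mathbb R^p$ into blocks of $m$ coordinates, in decreasing order of magnitude. The norms of all blocks but the first sum to at most $\|v\|_1/\sqrt m$. Applying the Riesz condition to each block gives the standard inequality
$$\|v\|\le\sqrt\Lambda\,\|Xv\|+2\Lambda\|v\|_1/\sqrt m. \tag{10}$$
Both sides are support functions of compact convex sets. Hence every unit vector $a$ can be written as $a=X^\top h_a+r_a$, with $\|h_a\|\le\sqrt\Lambda$ and $\|r_a\|_\infty\le2\Lambda/\sqrt m$. For $a=0$ take $h_a=r_a=0$. Put
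$$f_a=\langle h_a,y^3-X\tilde\theta\rangle,\qquad \eta_a=f_a-\langle a,u\rangle .$$
Given $y^1,y^2$, the error $\eta_a$ is Gaussian. Its variance is at most $\Lambda/\varepsilon$, and its squared mean is at most $\Delta:=4\Lambda^2\|u\|_0\|u\|^2/m$.

**Step 4: choosing a direction.** We form a list of vectors $a$ with costs $c(a)$. For each $1\le l\le m/(61A_0)$ and each $B\in\mathcal B_{61l}$, put $U=F_l\cup B$. Include an $\varepsilon$-net of the unit sphere of $\mathbb R^U$ with at most $(3/\varepsilon)^{|U|}$ points, each at cost
$$c(a)=l+\log|\mathcal B_{61l}|+|U|\log(3/\varepsilon).$$
Also include $a=0$ at cost 1. Then $\sum_ae^{-c(a)}\le1$. Define
$$\operatorname{pen}(a)=12\Lambda\varepsilon^{-3}c(a),\qquad \hat a\in\arg\max_a\{f_a^2-\operatorname{pen}(a)\},\qquad\hat\theta=\tilde\theta+f_{\hat a}\hat a .$$
This estimator does not depend on $k$.

### 5.3 Its risk

By (2) and a union bound, there is $W\ge0$ with $\mathbb P(W>t\mid y^1,y^2)\le e^{-t}$ such that all listed $a$ satisfy
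$$\eta_a^2\le2\Delta+(4\Lambda/\varepsilon)(c(a)+W).$$
We also have
$$\|\hat\theta-\theta\|^2=\|u\|^2-\langle\hat a,u\rangle^2+\eta_{\hat a}^2,\qquad |f_a^2-\langle a,u\rangle^2|\le\varepsilon^2\|u\|^2+2\varepsilon^{-2}\eta_a^2 .$$
Since $3\varepsilon^{-2}\eta_a^2\le\operatorname{pen}(a)+A(\Delta+W)$, the definition of $\hat a$ gives, for every listed $a$,
$$\|\hat\theta-\theta\|^2\le\|u\|^2-\langle a,u\rangle^2+2\varepsilon^2\|u\|^2+2\operatorname{pen}(a)+A(\Delta+W). \tag{11}$$

Off $\mathcal G$, take $a=0$. By (7) the loss is at most $A(kL+W_1+W)$. So $\mathcal G^c$ contributes $o(kL)$ to the risk.

On $\mathcal G$, condition on $y^1$. Take the container $B\in\mathcal B_{61k}$ of $u$, and put $U=F_k\cup B$. Consider the components $S$ of $\operatorname{supp}u$ that are not contained in $U$. They have size at most $M$, and their statistics $T_S$ are below threshold. They avoid $\operatorname{supp}\tilde\theta$, so they lie in $\operatorname{supp}\theta$ and have total size at most $k$. Now
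$$u_S=T_S-\zeta_S-G_S^{-1}\big((Gu)_S-G_Su_S\big).$$
Minkowski's inequality and Lemma 5 give
$$\big(\mathbb E\|u_{U^c}\|^2\big)^{1/2}\le(1+7\varepsilon)\sqrt{2k\beta(k)}+C\sqrt k+2\Lambda\gamma\|u\|.$$
Here we bounded the noise term by summing over all components of size at most $M$, a family determined by $y^1$.

The net for $U$ contains an $a$ with $\langle a,u\rangle^2\ge(1-\varepsilon^2)\|u_U\|^2$; if $u_U=0$, use $a=0$. By (9) and Lemma 5,
$$\mathbb E\operatorname{pen}(a)\le C\varepsilon^{-3}\gamma kL+Ak=C\varepsilon kL+Ak .$$
Also $\Delta=o(kL)$ by (8). Substituting into (11) and using (3) and (8), we obtain
$$\mathbb E\|\hat\theta-\theta\|^2\le(2+C\varepsilon+o(1))\,k\beta(k).$$
This proves Theorem 1. ∎

## 6. Upper bound in Theorem 2

Here screening replaces the search over containers. The new difficulty is that undetected signal in low-variance coordinates can corrupt tests on high-variance coordinates.

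Let $D=\operatorname{diag}(\sigma_i)$, $\Omega=D\Sigma^{-1}D$ and $\mu=D^{-1}\theta$. Then $\Omega$ has spectrum in $[1/\Lambda,\Lambda]$, and $\Omega_{ii}\ge1$, $\sum_j\Omega_{ij}^2\le\Lambda^2$. Split $D^{-1}Y\sim N(\mu,\Omega^{-1})$ into $Z^i=\mu+\xi^i$, $1\le i\le4$, with weights $(\varepsilon,\varepsilon,1-3\varepsilon,\varepsilon)$.

**Proposition 6.** Given $k<p$ and $b\ge\beta(k)$, one can compute from $Z^1,Z^2,Z^3$, in polynomial time, a set $U$ such that for all $\theta\in\Theta_k$,
$$\mathbb E|U|\le Ak,\qquad\mathbb E\|\theta_{U^c}\|^2\le(2+C\varepsilon)kb .$$

*Proof.* Choose new constants, in this order:
$$a=\frac{\varepsilon^7}{4\Lambda},\qquad M=\Big\lceil\frac4{a^2}\Big\rceil,\qquad q=\frac{\varepsilon^2}{\Lambda^2M},\qquad\delta^2=\frac q{4M},\qquad N=\Big(1+\frac{\Lambda^2}{\delta^2}\Big)^M .$$
Then choose an integer $x_0\ge\max(6\Lambda,\varepsilon^{-7})$ with $Ne^{-ax_0}\le\varepsilon^3$. Define the graph and the matrix $\Omega^\circ$ from $\Omega$ and $\delta$ as in Section 5.1. Balls of radius $M$ have at most $N$ vertices.

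**Step 1: levels.** Let $\ell(t)=1+\log_+(t/k)$, and let $h(i)$ be the smallest index within distance $M$ of $i$. Put
$$w_i=\frac1{\ell(h(i))},\qquad x_j=3\Lambda\Big(\sum_iw_i^2\Omega_{ij}^2\Big)^{-1/2}.$$
We claim that
$$\#\{j:x_j\le x\}\le Nke^x. \tag{12}$$
Suppose this set $J$ has $d\ge1$ elements. The numbers $\sum_{j\in J}\Omega_{ij}^2$ are at most $\Lambda^2$, and their sum over $i$ is at most $d\Lambda^2$. The $i$-th largest weight $w$ is at most $1/\ell(i/N)$. Hence
$$\frac{9\Lambda^2d}{x^2}\le\Lambda^2\sum_{i\le d}\ell(i/N)^{-2}\le\frac{5\Lambda^2d}{\ell(d/N)^2}.$$
The last step uses $\ell(d/N)\le\ell(i/N)(1+\log(d/i))$ and $\int_0^1(1-\log t)^2dt=5$. So $\ell(d/N)\le x$, which proves (12).

Next, $w_i\le3\Lambda/x_i$. If $x_i>x_0$, then $w_i<1/2$, so $\log(h(i)/k)\ge1/(2w_i)$. By (1) and (4),
$$\sigma_j^2\le\sigma_{h(i)}^2\le2\Lambda bw_i\le6\Lambda^2b/x_i\qquad\text{if }x_i>x_0,\ \operatorname{dist}(i,j)\le M. \tag{13}$$

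**Step 2: screening.** Let
$$H=\{j:x_j\le x_0\ \text{ or }\ |Z_j^1|>\varepsilon^3\sqrt{x_j}\},\qquad\nu=\mu_{H^c}.$$
For $j\notin H$ we have $x_j>x_0$ and $|\mu_j|\le\varepsilon^3\sqrt{x_j}+|\xi^1_j|$. Together with (13), this gives
$$\mathbb E\nu_j^2/x_j\le4\varepsilon^6,\qquad\mathbb E\|\theta_{H^c}\|^2\le C\varepsilon^6kb. \tag{14}$$
Call $j$ *null* if $\theta_j=0$ and $x_j>x_0$. By (2), every set $J$ of null vertices satisfies
$$\mathbb P(J\subset H)\le\prod_{j\in J}\sqrt2\,e^{-ax_j}. \tag{15}$$

Call $i\in H$ *irregular* if at least one of the following holds:

* $x_i\le x_0$;
* its component in $H$ has more than $M$ vertices;
* $\sum_{j\in H}(\Omega^\circ_{ij})^2>q$.

We show that the expected number of irregular vertices is at most $Ak$. By (12), at most $Ak$ vertices are not null. Fix an integer $x\ge x_0$ and consider null vertices $i$ with $x<x_i\le x+1$. Put
$$F=\operatorname{supp}\theta\cup\{j:x_j\le\max(x_0,ax/2)\},\qquad\text{so that } |F|\le Ake^{ax/2}.$$
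At most $A|F|$ vertices $i$ are within distance $M$ of $F$ or have $\sum_{j\in F}\Omega_{ij}^2>q/2$. By (15), they contribute at most $Ake^{-ax/2}$ to the expectation.

Take any other such $i$, and put $\pi_x=\sqrt2e^{-a^2x/2}$. If its component has more than $M$ vertices, then $H$ contains a connected set of $M$ vertices through $i$. There are at most $2^N$ such sets, all disjoint from $F$. So this has probability at most $2^N\pi_x^M$.

If instead $\sum_{j\in H}(\Omega^\circ_{ij})^2>q$, then the sum over $H\setminus F$ exceeds $q/2$. Therefore
$$\sum_{\substack{j_1,\dots,j_M\in H\setminus F\\ \text{distinct}}}\ \prod_{l=1}^M(\Omega^\circ_{ij_l})^2\ge(q/2-M\delta^2)^M=(q/4)^M .$$
By (15), the left side has mean at most $(\Lambda^2\pi_x)^M$. In total, $i$ is irregular with probability at most $A\pi_x^M\le Ae^{-2x}$. By (12), these vertices contribute at most $Ake^{-x}$. Summing over $x$ proves the claim.

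Call a component of $H$ *regular* if it has no irregular vertex. The remaining components have total size at most $M$ times the number of irregular vertices, hence at most $Ak$ in expectation.

**Step 3: estimating the missed signal.** Put
$$Q=\Omega\operatorname{diag}(w)\Omega,\qquad\tau_j=\frac{3\Lambda^{5/2}}{\sqrt\varepsilon\,x_j},\qquad P(t)=\sum_j\Big(2\tau_j\sqrt{x_j}\,|t_j|+\frac{t_j^2}{x_j}\Big),$$
and write $\|v\|_Q^2=v^\top Qv$. Let $\hat\nu$ minimize the convex function $\frac12\|Z^2_{H^c}-t\|_Q^2+P(t)$ over vectors supported on $H^c$, up to an additive error $\varepsilon^2k$.

Given $H$, the vector $g=Q\xi^2_{H^c}$ is centred Gaussian with $\operatorname{Var}g_j\le\tau_j^2$. Compare $\hat\nu$ with $\nu$, and maximize $\langle g,t\rangle-P(t)$ coordinatewise. This gives
$$\tfrac12\|\hat\nu-\nu\|_Q^2\le\varepsilon^2k+P(\nu)-\langle g,\nu\rangle+\tfrac14\sum_{j\notin H}x_j\big(|g_j|-2\tau_j\sqrt{x_j}\big)_+^2 .$$
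By (14), $\mathbb EP(\nu)\le C\varepsilon^2k$. The inner product has mean zero. Since $\mathbb E(|N(0,1)|-t)_+^2\le e^{-t^2/2}$, (12) bounds the mean of the last sum by
$$C\varepsilon^{-1}\sum_{x_j>x_0}e^{-2x_j}\le C\varepsilon^{-1}Nke^{-x_0}\le C\varepsilon^2k .$$
Thus
$$\mathbb E\|\hat\nu-\nu\|_Q^2\le C\varepsilon^2k. \tag{16}$$

**Step 4: testing the components.** For each regular component $S$, compute
$$T_S=D_S\big\{Z^3_S+\Omega_S^{-1}\Omega_{S,H^c}(Z^3_{H^c}-\hat\nu)\big\}.$$
Then $T_S=\theta_S+B_S+\zeta_S$, where
$$B_S=D_S\Omega_S^{-1}\big(\Omega(\nu-\hat\nu)\big)_S,\qquad\zeta_S=D_S\Omega_S^{-1}\big\{(\Omega\xi^3)_S-\Omega_{S,H\setminus S}\,\xi^3_{H\setminus S}\big\}.$$
By (13) and (16),
$$\mathbb E\sum_S\|B_S\|^2\le2\Lambda^3b\,\mathbb E\|\hat\nu-\nu\|_Q^2\le C\varepsilon^2kb. \tag{17}$$
Regularity gives $\|\Omega_{S,H\setminus S}\|_F^2\le Mq=\varepsilon^2/\Lambda^2$. So, given $H$, the two terms in braces in $\zeta_S$ have covariances at most $\Omega_S/(1-3\varepsilon)$ and $\varepsilon^2\Omega_S/(1-3\varepsilon)$. Hence
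$$\operatorname{Cov}(\zeta_S\mid H)\preceq\frac{(1+\varepsilon)^2}{1-3\varepsilon}D_S\Omega_S^{-1}D_S\preceq(1+4\varepsilon)^2G_S^{-1}.$$

Let $U$ be $H$ with every regular component satisfying $\|T_S\|\le(1+7\varepsilon)\sqrt{2b|S|}$ removed. A retained regular component has $\|\zeta_S\|>(1+6\varepsilon)\sqrt{2b|S|}$ or $\|B_S\|^2>2\varepsilon^2b|S|$. Lemma 4, (17) and Step 2 therefore give $\mathbb E|U|\le Ak$.

Let $\mathcal S$ be the family of regular components that meet $\operatorname{supp}\theta$. By (15),
$$\mathbb E\sum_{S\in\mathcal S}|S|\le k+\sqrt2Nke^{-ax_0}\le(1+\varepsilon)k .$$
By (13), $\mathbb E[\|\zeta_S\|^2\mid H]\le2\sum_{i\in S}\sigma_i^2\le C\varepsilon^7b|S|$. Write $\theta_S=T_S-B_S-\zeta_S$ on the removed components in $\mathcal S$. Minkowski's inequality, (14) and (17) give
$$\big(\mathbb E\|\theta_{U^c}\|^2\big)^{1/2}\le(1+7\varepsilon)\sqrt{2(1+\varepsilon)kb}+C\varepsilon\sqrt{kb}.$$
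This proves the proposition. ∎

**Adaptation.** The estimator need not compute the packings in (1). By (4), $\beta(l)$ lies between $\beta_0(l)/\Lambda$ and $\beta_0(l):=\max_{j\ge l}\sigma_j^2\log(j/l)$.

For each $l<p$, run Proposition 6 with sparsity $l$ and with every $b=\beta_0(l)(1+\varepsilon)^{-i}$, $i=0,1,\dots$, in this interval. For $l=p$ take the full index set. This produces at most $A$ candidate sets for each $l$. For $l=k$, one of them satisfies the conclusion of Proposition 6 with $b\le(1+\varepsilon)\beta(k)$.

For a candidate $U$ with index $l$, put $n_U=l+|U|$. Set $\sigma_i=0$ and $\xi_i^4=0$ for $i>p$. With $c=8\Lambda/\varepsilon$ and $Y'=DZ^4$, define
$$\operatorname{pen}(U)=\frac{6c}\varepsilon V_{n_U},\qquad\hat U\in\arg\max_U\{\|Y'_U\|^2-\operatorname{pen}(U)\},\qquad\hat\theta=Y'_{\hat U}.$$

Let $W$ be the largest of $0$, the numbers $\sum_{i\le d}(\xi_i^4)^2-cd$ for $d\ge1$, and the numbers $\|\xi_U^4\|^2-cn_U$ over all candidates. The candidates are independent of $\xi^4$, so (2) and a union bound give $\mathbb EW\le A$. Summation by parts shows that
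$$N_U:=\|(D\xi^4)_U\|^2\le\sum_{i\le n_U}\sigma_i^2(\xi_i^4)^2+\sigma_{n_U}^2\|\xi_U^4\|^2\le2cV_{n_U}+2\sigma_1^2W .$$

Compare the criteria of $\hat U$ and any candidate $U$, cancelling their common coordinates. This gives
$$(1-\varepsilon)\|\theta_{U\setminus\hat U}\|^2\le(1+\varepsilon)\|\theta_{\hat U\setminus U}\|^2+\frac{N_U+2N_{\hat U}}\varepsilon+\operatorname{pen}(U)-\operatorname{pen}(\hat U).$$
The loss equals $\|\theta_{\hat U^c}\|^2+N_{\hat U}$, and $3N_{\hat U}/\varepsilon\le\operatorname{pen}(\hat U)+A\sigma_1^2W$. Therefore
$$(1-\varepsilon)\|\hat\theta-\theta\|^2\le(1+\varepsilon)\|\theta_{U^c}\|^2+A\big(V_{n_U}+\sigma_1^2W\big).$$
Take the good candidate with $l=k$. Since $V_{n_U}\le n_UV_k/k$ and $\mathbb En_U\le Ak$, taking expectations proves Theorem 2. ∎

## 7. Proof of Theorem 3

Take $\sigma=1$. Choose $m\le p$ with $m/k\to\infty$ and $m\log(ep/m)=o(n)$. Let $\hat G=X^\top X/n$.

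The singular values of an $n\times m$ standard Gaussian matrix lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ [17]. A union bound shows that the event
$$\mathcal E=\{(1-\varepsilon)\Sigma_S\preceq\hat G_S\preceq(1+\varepsilon)\Sigma_S\ \text{ for all }|S|\le m\}$$
eventually has probability at least $1-e^{-n/A}$. For the two risk bounds we use the design $X/\sqrt n$ and the parameter $\sqrt n\,\theta$.

**Lower bound.** Build the prior of Section 4 from $\Sigma$, so that it is independent of $X$. On $\mathcal E$, (5) holds for $\hat G$ with $1-\varepsilon^2$ in place of $1-\varepsilon$. The same argument then applies conditionally on $X$.

**Upper bound.** Use the estimator of Theorem 1 if $\mathrm{SR}(2\Lambda,m)$ holds, and the pilot $\tilde\theta$ otherwise. On $\mathcal E$, the conditional risk is at most $(2+C\varepsilon)k\beta(k)$. Off $\mathcal E$, Theorem 1 and (7) bound it by $AkL(1+1/\lambda_*)$, where $\lambda_*=\min_{|S|=m}\lambda_{\min}(\hat G_S)$.

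Each diagonal entry of $\hat G_S^{-1}$ is distributed as $n(\Sigma_S^{-1})_{ii}/\chi^2_{n-m+1}$. With $d=\lfloor n/4\rfloor$, its $d$-th moment is at most $(4\Lambda)^d$. Bounding eigenvalues by traces gives
$$\mathbb E\lambda_*^{-2}\le(4\Lambda m)^2\Big(m\binom pm\Big)^{2/d}=O(m^2).$$
By Cauchy–Schwarz, $\mathcal E^c$ contributes $o(kL)$. Letting $\varepsilon\to0$ proves the formula for $R(k)$.

**Polynomial time.** Return to the original scaling. We use [3, Corollary 4.4]: suppose the columns of a design have norms $O(\sqrt n)$, and $\|Xv\|\gtrsim\sqrt n\|v\|$ whenever $\|v\|_1\le8\sqrt k\|v\|$. Then the Lasso, tuned using $k$, has mean squared error $O(kL/n)$ on $\Theta_k$.

By (10), the first $\lfloor\varepsilon n\rfloor$ rows meet these conditions with probability tending to one. Run the Lasso on them and keep its $k$ largest entries, which at most doubles the error norm. Call the result $\tilde\theta$ and its support $T$. Then $u=\theta-\tilde\theta$ satisfies $\|u\|^2=O_P(kL/n)=o_P(1)$, uniformly in $\theta$.

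Let $(X',y')$ be the other $n'$ observations. Put $z=y'-X'\tilde\theta$ and $\tau^2=1+u^\top\Sigma u$. Given $\tilde\theta$ and $z$, Gaussian conditioning shows that
$$\bar Y:=\frac{\Sigma^{-1}X'^\top z}{\|z\|}\sim N\Big(cu,\ \Sigma^{-1}-\frac{uu^\top}{\tau^2}\Big),\qquad c=\frac{\|z\|}{\tau^2}=(1+o_P(1))\sqrt{n'} .$$
After whitening by $\Sigma^{1/2}$, the covariance differs from $I$ in a single eigenvalue, $\tau^{-2}=1-o_P(1)$. So this law is within $o_P(1)$ of $N(cu,\Sigma^{-1})$ in total variation. Since the loss is truncated, we may work under the latter law.

Estimate $cu_T$ by $\bar Y_T$, at cost $O(k)$. Estimate the $k$-sparse vector $cu_{T^c}=c\theta_{T^c}$ from $\bar Y_{T^c}$ by Theorem 2, with $\Lambda^2$ in place of $\Lambda$. Here $V_k=O(k)$.

The precision matrix of $\bar Y_{T^c}$ is a Schur complement $\Sigma_{T^c}-\Pi$, where $\Pi\succeq0$ has rank at most $k$ and trace at most $\Lambda k$. In any disjoint family, at most $\Lambda^2k/\varepsilon$ sets have $\operatorname{tr}\Pi_S>\varepsilon/\Lambda$. All others satisfy $\Sigma_S-\Pi_S\succeq(1-\varepsilon)\Sigma_S$. So for $j\ge2\Lambda^2k/\varepsilon$, the $j$-th effective variance of this model is at most $s_{\lceil j/2\rceil}/(1-\varepsilon)$. Its value of $\beta$ is therefore at most $\beta(k)/(1-\varepsilon)+A$.

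The resulting estimate $\hat v$ of $cu$ has risk at most $(2+C\varepsilon+o(1))k\beta(k)$. Set $\hat\theta=\tilde\theta+\hat v/\sqrt{n'}$. Then $\hat\theta-\theta=(\hat v-cu)/\sqrt{n'}+o_P(1)\,u$, which proves the claim. ∎

## 8. The examples

**(a)** For diagonal $\Sigma$, $\rho(S)=\max_{i\in S}\sigma_i^2/|S|$. So singletons are optimal.

**(b)** Singletons have $\rho=1$, and larger sets have $\rho\le1$.

For a Toeplitz matrix $G$, put $\kappa=\sup\rho(S)$ over finite $S\subset\mathbb Z$. A fixed set has order $p$ disjoint translates, so $\beta(k)=(\kappa+o(1))L$. In (c) and (d) we may assume $r\ge0$, by alternating signs.

**(c)** Singletons give $1$, and the best pairs give $1/(2(1-r))$. All eigenvalues are at least $(1-r)/(1+r)\geq(1-r)/2$, so sets of size at least four do no better.

For a triple, the inverse of $\Sigma_S$ is tridiagonal, and the absolute values of its entries increase with the two successive correlations. So consecutive triples are best. Their eigenvalues are $1-r^2$ and $(2+r^2\pm r\sqrt{r^2+8})/2$. All are at least $2(1-r)/3$, because
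$$(2+4r+3r^2)^2-9r^2(r^2+8)=4(1-r)^2(1+6r)\ge0 .$$
Hence triples do no better than pairs.

**(d)** The matrix $G=\Sigma^{-1}$ is tridiagonal Toeplitz apart from two corner entries, which affect at most two sets of any disjoint family. Each $G_S$ is block diagonal over the intervals making up $S$, so intervals are optimal. An interior interval of length $q$ has
$$\lambda_{\min}(G_S)=\frac{1+r^2-2r\cos\frac\pi{q+1}}{1-r^2}.$$
This gives $\kappa(r)$. As $r\to1$ and $q\to\infty$, the denominator in $\kappa(r)$ is asymptotic to $q(1-r)^2+\pi^2/q$. Its minimum over $q$ is asymptotic to $2\pi(1-r)$, so $\kappa(r)\to1/\pi$.
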